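\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\hS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tN}{\widetilde N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\step}[2]{\smallskip\noindent{\bf #1)} {\it #2}}

\title{\bf A Short Proof of the $\mathbb{L}^p$ Wellposedness of\\
Backward Stochastic Differential Equations with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p\in(1,2)$, Yao proved that a multi-dimensional backward stochastic
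differential equation with jumps has a unique $\mathbb{L}^p$ solution when its
generator is weakly monotonic and of general growth in $y$. We give a short
proof based on one inequality and one approximating sequence, which is obtained
by truncating the values of the generator and mollifying. Four assumptions of
the original theorem turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Fix $p\in(1,2)$ and a finite horizon $T$. This paper concerns the
$\R^l$-valued backward stochastic differential equation with jumps (BSDEJ)
\begin{equation}\label{BSDEJ}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)\,ds-\int_t^T Z_s\,dB_s
-\int_{(t,T]}\int_\cX U_s(x)\,\tN(ds,dx),\qquad t\in[0,T],
\end{equation}
driven by a Brownian motion $B$ and a compensated Poisson random measure $\tN$
of finite intensity.

For Lipschitz generators and square-integrable data, wellposedness is due to
Pardoux and Peng \cite{PP} in the Brownian case and to Tang and Li \cite{TL} in
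the jump case; see also \cite{BBP}. Situ \cite{Situ} allowed weakly monotonic
generators. Briand et al.\ \cite{BDHPS} treated Brownian equations with
$p$-integrable data and monotonic generators of general growth. Yao
\cite[Theorem 2.1]{Yao} obtained existence and uniqueness with all these
features present: jumps, $p$-integrable data, weak monotonicity and general
growth.

Yao's existence proof has three layers. It first mollifies a generator of
linear growth with bounded data, then removes the linear growth, and finally
removes the boundedness of the data. Each layer has its own Cauchy estimate and
its own passage to the limit. We prove the theorem, under fewer assumptions
(Theorem \ref{thm}), with one layer. The stochastic tools that we take for
granted are It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequality for
Brownian integrals, and the representation of square-integrable martingales.

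\medskip\noindent{\bf Main Contributions.}

\smallskip\noindent 1) We truncate the \emph{value} of $f$ rather than its
arguments. After mollification this gives a bounded Lipschitz generator,
whatever the growth of $f$. It need not be monotonic, but it keeps the
one-sided growth bound of $f$, so a single martingale dominates all approximate
solutions. Until that martingale becomes large, the truncation error is small
by uniform integrability, and we can use the monotonicity of $f$ itself.
Afterwards the martingale bounds what remains.

\smallskip\noindent 2) In the basic inequality (Lemma \ref{lem}) the jump term
is handled by the triangle inequality, with no Taylor expansion and no
distinction between large and small jumps. The parameter $\e$ that regularizes
$|y|^p$ stays fixed during the proof, and it absorbs the shifts caused by
mollification.

\medskip\noindent{\bf Relevant Literature.}

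\smallskip\noindent 1) Several ingredients are borrowed. The function
$(|y|^2+\e^2)^{p/2}$ and the last step of the proof of Lemma \ref{lem} follow
\cite{BDHPS}; conditional estimates of this kind appear in \cite{Fan}. From Yao
\cite{Yao}, who builds on \cite{Situ}, we take the comparison of two mollified
generators under the integral sign, the use there of the continuity of
$|y|^{p-2}y$, and the application of Bihari's inequality to an upper limit.
Bahlali, Essaky and Hassani \cite[Proposition 3.5]{BEH} use bounded Lipschitz
approximations that keep a one-sided growth bound, for Brownian equations whose
generator grows like a power smaller than $p$. Stopping when an a priori bound
becomes large is the localization of Briand and Hu \cite{BH}, who combine it
with the scalar comparison theorem.

\smallskip\noindent 2) The closest later work is that of Kremsner and Steinicke
\cite{KS}. They allow general L\'evy measures, measure $u$ in $L^2(\nu)$, and
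again pass through several successive approximations. In the Brownian case, Fan
\cite{Fan} reduces the problem to the $\mathbb{L}^2$ theorem for weakly
monotonic generators in \cite{XF}. See also \cite{KP1,KP2} for general
filtrations, \cite{EE} for stochastic monotonicity, and \cite{JLS} for scalar
equations with integrable data. Our proof uses the finiteness of the intensity,
which is part of Yao's setting, and we make no claim about these other
settings.

\medskip
The remainder of this section fixes the notation. Section \ref{sec:main} states
the theorem, and Section \ref{sec:est} states the three estimates behind it.
Their proofs and that of the theorem are in Section \ref{sec:proofs}. The
Appendix recalls two classical lemmas with their proofs.

\subsection{Notation and Preliminaries}

The setting is that of \cite{Yao}. A complete probability space
$(\Omega,\cF,P)$ carries a $d$-dimensional Brownian motion $B$ and an
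independent Poisson random measure $N$ on $(0,T]\times\cX$. Its intensity is
$\nu(dx)dt$, where $\nu$ is a finite measure on a measurable space
$(\cX,\cF_\cX)$, and $\tN(dt,dx):=N(dt,dx)-\nu(dx)dt$. The filtration
$(\cF_t)$ is the augmented one generated by $B$ and $N$. Stopping times take
values in $[0,T]$, $E_\sigma$ denotes $E[\,\cdot\,|\cF_\sigma]$, and ``a.e.''
refers to $dt\times dP$.

Put $q:=p/(p-1)>2$, and write $\|\cdot\|$ for the norm of
$L^p_\nu:=L^p(\cX,\nu;\R^l)$. For $y\in\R^l$ and $n\in\mathbb{N}$ let
\[
J(y):=|y|^{p-2}y\quad(\text{with }J(0):=0),\qquad
\pi_n(y):=\frac{n}{n\vee|y|}\,y .
\]
The map $J$ is uniformly continuous, since it is continuous and has a bounded
derivative outside the unit ball. The map $\pi_n$ is the projection onto a
ball, so it is $1$-Lipschitz, and $|y-\pi_n(y)|=(|y|-n)^+$.

Points of $\R^l\times\R^{l\times d}\times L^p_\nu$ are written
$\zeta=(y,z,u)$. For $w=(w',w'')\in\R^l\times\R^{l\times d}$ we set
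$\zeta+w:=(y+w',z+w'',u)$.

We consider triples $S=(Y,Z,U)$, where $Y$ is an adapted c\`adl\`ag
$\R^l$-valued process, $Z$ is a predictable $\R^{l\times d}$-valued process,
and $U$ is a predictable $\R^l$-valued random field on
$[0,T]\times\Omega\times\cX$. For stopping times $\sigma\le\tau$ let
\[
\Xi_{\sigma,\tau}(S):=\sup_{t\in[\sigma,\tau]}|Y_t|^p
+\Big(\int_\sigma^\tau|Z_t|^2dt\Big)^{p/2}+\int_\sigma^\tau\|U_t\|^p\,dt .
\]
The Banach space $\hS^p$ consists of the triples with finite norm
$(E\,\Xi_{0,T}(S))^{1/p}$. Replacing $p$ by $2$ everywhere defines $\hS^2$, and
$\hS^2\subset\hS^p$ because $\nu$ is finite. As $1<p<2$, we have
\begin{equation}\label{Xi}
\Xi_{\sigma,\tau}(S-S')\le2\,\Xi_{\sigma,\tau}(S)+2\,\Xi_{\sigma,\tau}(S'),
\qquad
\Xi_{t,T}(S)\le\Xi_{t\wedge\tau,\tau}(S)+\one_{\{\tau<T\}}\Xi_{\tau,T}(S).
\end{equation}

\subsection{Poisson Stochastic Integrals}

Almost surely $N$ has finitely many atoms. If a predictable field $W$ is
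integrable for $dt\times dP\times\nu$, its integral against $\tN$ is the
difference of its pathwise integrals against $N$ and $\nu(dx)dt$. This is a
martingale, and
\begin{equation}\label{Poisson}
E\sup_{t\le T}\Big|\int_{(0,t]}\int_\cX W_s(x)\,\tN(ds,dx)\Big|
\le 2E\int_0^T\!\int_\cX|W_s(x)|\,\nu(dx)ds .
\end{equation}
In particular this applies to the component $U$ of a triple in $\hS^p$. In
\cite{Yao} the integral of $U$ is defined as the limit of the integrals of
$U\one_{\{|U|\le n\}}$. By \eqref{Poisson} the two definitions agree.

\subsection{BSDEs with Jumps}

A \emph{generator} is a map
$f:[0,T]\times\Omega\times\R^l\times\R^{l\times d}\times L^p_\nu\to\R^l$ that
is measurable for the product of the progressive and Borel $\sigma$-fields. We
write $f(t,\zeta)$, omitting $\omega$.

\begin{deff}
A triple $S\in\hS^p$ has \emph{driver} $F$ if $F$ is progressively measurable,
$\int_0^T|F_t|dt<\infty$ a.s., and
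\[
dY_t=-F_t\,dt+Z_t\,dB_t+\int_\cX U_t(x)\,\tN(dt,dx).
\]
It \emph{solves} BSDEJ$(\xi,f)$, that is \eqref{BSDEJ}, if it has driver
$f(t,S_t)$ and $Y_T=\xi$.
\end{deff}

\section{Main Result}\label{sec:main}

We keep the labels that the following assumptions have in \cite{Yao}. In (H5)
and (H6) the exceptional null set does not depend on the arguments of $f$.

\smallskip\noindent{\bf (H1)} $f$ is continuous in $(y,z)$ for each
$(t,\omega,u)$.

\smallskip\noindent{\bf (H2)} For each $r>0$ there is a progressively
measurable $\phi^r\ge0$ with $E\int_0^T\phi^r_t\,dt<\infty$ and
\[
\sup_{|y|\le r}|f(t,y,0,0)-f(t,0)|\le\phi^r_t\quad\text{a.e.}
\]

\noindent{\bf (H5)} There is a deterministic nonnegative $c_2\in L^q[0,T]$ such
that, a.e.,
\[
|f(t,y,z,u_1)-f(t,y,z,u_2)|\le c_2(t)\|u_1-u_2\| .
\]

\noindent{\bf (H6)} Almost everywhere,
\begin{multline*}
\big\langle J(y_1-y_2),\,f(t,y_1,z_1,u)-f(t,y_2,z_2,u)\big\rangle\\
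\le\lambda(t)\,\theta(|y_1-y_2|^p)+\Phi_t|y_1-y_2|^p
+\Lambda_t|y_1-y_2|^{p-1}|z_1-z_2| .
\end{multline*}
Here $\lambda\in L^1[0,T]$ is deterministic and nonnegative. The function
$\theta:[0,\infty)\to[0,\infty)$ is nondecreasing and concave, with
$\int_{0+}^1dr/\theta(r)=\infty$. The processes $\Phi,\Lambda\ge0$ are
$\mathcal{B}[0,T]\otimes\cF_T$-measurable, not necessarily adapted, and
$\int_0^T(\Phi_t+\Lambda_t^2)dt$ is essentially bounded.

\smallskip
We fix a constant $K$ such that
\begin{equation}\label{K}
\int_0^T\big(\Phi_t+\Lambda_t^2+c_2(t)^q\big)\,dt\le K\quad\text{a.s.}
\end{equation}

\begin{rem}\label{rem}
The divergence of the integral forces $\theta(0+)=0$, so $\theta$ is
continuous. It also gives a sequence $r_j\downarrow0$ with
$r_j^{1-p}\theta(r_j^p)\to0$, for otherwise $\theta(r)\ge cr^{1/q}$ near $0$
with some $c>0$. Given a unit vector $v$, take $y_1=y+r_jv$ and $y_2=y$ in
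(H6), divide by $r_j^{p-1}$, and let $j\to\infty$ using (H1). Since $v$ is
arbitrary, we get, a.e.,
\begin{equation}\label{Lipz}
|f(t,y,z_1,u)-f(t,y,z_2,u)|\le\Lambda_t|z_1-z_2|
\quad\text{for all }y,z_1,z_2,u.
\end{equation}
This is noted in \cite{KS} under the extra assumption
$\lim_{r\downarrow0}r^{1-p}\theta(r^p)=0$.
\end{rem}

\begin{thm}\label{thm}
Let $p\in(1,2)$, let $\xi$ be $\cF_T$-measurable, and let $f$ be a generator
satisfying {\rm(H1), (H2), (H5)} and {\rm(H6)}. Put
$I:=\int_0^T|f(t,0)|\,dt$. If $E[|\xi|^p+I^p]<\infty$, then BSDEJ$(\xi,f)$ has
a unique solution in $\hS^p$.
\end{thm}

This contains \cite[Theorem 2.1]{Yao}. That theorem has the same conclusion and
four more assumptions: a one-sided linear growth condition (H3) in $y$, a
linear growth condition (H4) in $z$, the bound
$E\int_0^T\Lambda_t^{2+\mathfrak e}dt<\infty$ for some $\mathfrak e\in(0,1)$,
and $c_2\in L^{q'}[0,T]$ for some $q'>q$.

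\section{A priori Estimate and Convergence Result}\label{sec:est}

The assumptions of Theorem \ref{thm} are in force from now on. For $\e\ge0$
define
\[
Q^\e_t(\zeta):=(|y|+\e)^{p-1}
\big[\Phi_t(|y|+\e)+\Lambda_t(|z|+\e)+c_2(t)\|u\|\big].
\]
By (H5) and (H6), the following holds a.e.: whenever
$\zeta_1-\zeta_2=\zeta+w$ with $|w|\le\e$,
\begin{equation}\label{mono}
\big\langle J(y_1-y_2),\,f(t,\zeta_1)-f(t,\zeta_2)\big\rangle
\le\lambda(t)\,\theta\big((|y|+\e)^p\big)+Q^\e_t(\zeta).
\end{equation}
Our basic inequality says that the term $Q^\e$ costs only a multiplicative
constant and an error $\e^p$.

\begin{lem}\label{lem}
Let $S\in\hS^p$ have driver $F$, let $\sigma\le\tau$ be stopping times, and let
$\e\ge0$. Suppose that
\[
\langle J(Y_t),F_t\rangle\le h_t+Q^\e_t(S_t)
\quad\text{a.e.\ on }\{\sigma<t<\tau\},
\]
where $h\ge0$ is progressively measurable and $E\int_\sigma^\tau h_t\,dt<\infty$.
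Then
\[
E_\sigma\,\Xi_{\sigma,\tau}(S)\le
C\,E_\sigma\Big[\e^p+|Y_\tau|^p+\int_\sigma^\tau h_t\,dt\Big],
\]
where $C$ depends only on $p$, $T$, $\nu(\cX)$ and the constant $K$ in
\eqref{K}.
\end{lem}

Next we define the approximation. Choose $1\ge\e_n\downarrow0$ such that
\begin{equation}\label{en}
|J(y_1)-J(y_2)|\le1/n\quad\text{whenever }|y_1-y_2|\le\e_n .
\end{equation}
Let $\rho$ be a smooth probability density on $\R^l\times\R^{l\times d}$
supported in the unit ball, and put
\[
f_n(t,\zeta):=\int\pi_n\big(f(t,\zeta+\e_nw)\big)\,\rho(w)\,dw .
\]
This generator is bounded by $n$. It is Lipschitz in $(y,z)$ with constant
$n\e_n^{-1}\int|\nabla\rho|$. It is Lipschitz in $u$ with constant $c_2(t)$ for
the norm of $L^p_\nu$, which is at most a constant times the norm of
$L^2_\nu$. By Lemma \ref{L2}, BSDEJ$(\pi_n(\xi),f_n)$ has a solution
$S^n=(Y^n,Z^n,U^n)\in\hS^2\subset\hS^p$. We write
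\[
g^n_t(w):=f(t,S^n_t+\e_nw),\qquad
F^n_t:=\int\pi_n\big(g^n_t(w)\big)\rho(w)\,dw,\qquad
H^n_t:=\sup_{|w|\le1}|g^n_t(w)| .
\]
Thus $F^n$ is the driver of $S^n$, and $|F^n|\le H^n$. The process $H^n$ is
progressively measurable by (H1).

\begin{prop}\label{apriori}
The sequence $(S^n)$ is bounded in $\hS^p$. Moreover, there are stopping times
$\tau_k$, $k\in\mathbb{N}$, with $P(\tau_k<T)\to0$, such that:
\begin{itemize}
\item[\rm(i)] almost surely, $|Y^n_t|\le k$ for all $n$ and all $t<\tau_k$;
\item[\rm(ii)] $\delta_k:=\sup_nE\big[\one_{\{\tau_k<T\}}\Xi_{\tau_k,T}(S^n)\big]\to0$
as $k\to\infty$;
\item[\rm(iii)] for each $k$, the family $\{\one_{\{t<\tau_k\}}H^n_t\}_n$ is
uniformly integrable for $dt\times dP$.
\end{itemize}
\end{prop}

\begin{prop}\label{Cauchy}
$(S^n)$ is a Cauchy sequence in $\hS^p$.
\end{prop}

\section{Proofs}\label{sec:proofs}

The constant $C$ may change from line to line. In the first proof it depends
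only on $p,T,\nu(\cX),K$. Afterwards it may also depend on the data of Theorem
\ref{thm}, but never on $k,m,n,t$ or $\sigma$.

\pf{Lemma \ref{lem}} Since $Q^\e$ increases with $\e$, the case $\e=0$ follows
from the case $\e>0$. Fix $\e>0$ and put
\[
\varphi(y):=(|y|^2+\e^2)^{p/2},\qquad V:=(|Y|^2+\e^2)^{1/2},\qquad
D:=V^p+V^{p-2}|Z|^2+\|U\|^p .
\]

\step{1}{We bound the drift of $V^p=\varphi(Y)$ from below.}

Let $W_t(x):=\varphi(Y_{t-}+U_t(x))-\varphi(Y_{t-})$. As $\varphi(y)^{1/p}$ is
the Euclidean norm of $(y,\e)$, the triangle inequality and
$(r+s)^p\le2r^p+2s^p$ give
\begin{equation}\label{W}
W_t(x)\ge\tfrac12|U_t(x)|^p-2V_{t-}^p,\qquad
|W_t(x)|\le2|U_t(x)|^p+V_{t-}^p .
\end{equation}
Apply It\^o's formula between the finitely many jump times, add the jumps, and
compensate them. This yields
\[
dV^p_t=b_t\,dt+dL_t,\qquad
dL_t:=\langle\nabla\varphi(Y_t),Z_t\,dB_t\rangle+\int_\cX W_t(x)\,\tN(dt,dx),
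\]
where
\[
b:=-\Big\langle\nabla\varphi(Y),\,F+\int_\cX U\,d\nu\Big\rangle
+\tfrac12\operatorname{tr}\big(Z^\top\nabla^2\varphi(Y)Z\big)+\int_\cX W\,d\nu .
\]
The gradient $\nabla\varphi(Y)=pV^{p-2}Y$ equals $pJ(Y)$ times a number in
$[0,1]$. Hence $\langle\nabla\varphi(Y),F\rangle\le ph+pQ^\e(S)$ a.e.\ on
$\{\sigma<t<\tau\}$. The Hessian satisfies
\[
\nabla^2\varphi(Y)=pV^{p-2}\,\mathrm{Id}-p(2-p)V^{p-4}YY^\top
\ge p(p-1)V^{p-2}\,\mathrm{Id}.
\]
We also have $|Y|+\e\le2V$, $|\int_\cX U\,d\nu|\le\nu(\cX)^{1/q}\|U\|$, and
$V_{t-}=V_t$ a.e. Set $\kappa:=(p-1)/4$. These facts, \eqref{W} and Young's
inequality show that, a.e.\ on $\{\sigma<t<\tau\}$,
\begin{align}
b&\ge\tfrac{p(p-1)}2V^{p-2}|Z|^2+\tfrac12\|U\|^p-ph\notag\\
&\qquad-C\big[(1+\Phi+\Lambda)V^p+\Lambda V^{p-1}|Z|+(1+c_2)V^{p-1}\|U\|\big]\notag\\
&\ge\kappa D-ph-C\big(1+\Phi+\Lambda^2+c_2^q\big)V^p. \label{b}
\end{align}

\step{2}{We remove the last term by an adapted weight.}

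Because $\Phi$ and $\Lambda$ need not be adapted, we use
\[
A_t:=\int_0^t\one_{\{\sigma<s<\tau\}}V_s^{-p}\,(\kappa D_s-ph_s-b_s)^+\,ds .
\]
This process is adapted, and $0\le A\le C$ by \eqref{b} and \eqref{K}. On
$(\sigma,\tau)$ the drift of $e^AV^p$ is at least $e^A(\kappa D-ph)$. Put
\[
R:=\e^p+|Y_\tau|^p+\int_\sigma^\tau h_s\,ds,\qquad
\widehat L_t:=\int_{(0,t]}\one_{\{\sigma<s\le\tau\}}e^{A_s}\,dL_s .
\]
Integrating from $t$ to $\tau$ and using $V_\tau^p\le\e^p+|Y_\tau|^p$, we obtain
\begin{equation}\label{path}
V_t^p+\kappa\int_t^\tau D_s\,ds\le CR-(\widehat L_\tau-\widehat L_t),
\qquad\sigma\le t\le\tau .
\end{equation}

\step{3}{We take conditional expectations.}

Let $V_*:=\sup_{t\in[\sigma,\tau]}V_t$. Multiply $\widehat L$ by the indicator
of an arbitrary set in $\cF_\sigma$. Then apply the BDG inequality to its
Brownian part, and \eqref{Poisson} and \eqref{W} to its jump part. This gives
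\begin{equation}\label{BDG}
E_\sigma\sup_t|\widehat L_t|\le
C\,E_\sigma\Big[\Gamma+\int_\sigma^\tau(V_s^p+\|U_s\|^p)\,ds\Big],\qquad
\Gamma:=\Big(\int_\sigma^\tau V_s^{2p-2}|Z_s|^2ds\Big)^{1/2}.
\end{equation}
Since $\Gamma\le V_*^p+(\int_0^T|Z_s|^2ds)^{p/2}$ and $S\in\hS^p$, the variable
$\sup_t|\widehat L_t|$ is integrable, so $\widehat L$ is a martingale. Thus
\eqref{path} at $t=\sigma$ gives
$E_\sigma\int_\sigma^\tau D_s\,ds\le CE_\sigma R$.

Now take the supremum over $t$ in \eqref{path}. By \eqref{BDG}, the bound
$\Gamma\le(V_*^p\int_\sigma^\tau D_s\,ds)^{1/2}$ and Young's inequality,
\[
E_\sigma V_*^p\le CE_\sigma R+\tfrac12E_\sigma V_*^p
+CE_\sigma\int_\sigma^\tau D_s\,ds .
\]
As $V_*^p$ is integrable, it follows that $E_\sigma V_*^p\le CE_\sigma R$.
Finally,
\[
\Big(\int_\sigma^\tau|Z_s|^2ds\Big)^{p/2}
\le\Big(V_*^{2-p}\int_\sigma^\tau D_s\,ds\Big)^{p/2}
\le V_*^p+\int_\sigma^\tau D_s\,ds .
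\]
Hence $\Xi_{\sigma,\tau}(S)\le2V_*^p+2\int_\sigma^\tau D_s\,ds$, and the lemma
follows. \qed

\pf{Proposition \ref{apriori}}

\step{1}{One martingale dominates all the $S^n$.}

Let $|w|\le1$. The vector $\pi_n(g^n_t(w))$ has length at most $n$, and it
equals $g^n_t(w)$ times a number in $[0,1]$. We use \eqref{en}, and then
\eqref{mono} with $\zeta_1=S^n_t+\e_nw$, $\zeta_2=0$ and $\e=1$:
\begin{align*}
\big\langle J(Y^n_t),\pi_n(g^n_t(w))\big\rangle
&\le1+\big\langle J(Y^n_t+\e_nw'),\,g^n_t(w)\big\rangle^+\\
&\le h_t+\lambda(t)\,\theta\big((|Y^n_t|+1)^p\big)+Q^1_t(S^n_t),
\end{align*}
where $h_t:=1+(|Y^n_t|+1)^{p-1}|f(t,0)|$. Integration against $\rho$ gives the
same bound for $\langle J(Y^n_t),F^n_t\rangle$. By concavity,
$\theta(r)\le\theta(1)r$ for $r\ge1$. So Lemma \ref{lem} applies with $\e=1$
and with $\Phi+\theta(1)\lambda$ in place of $\Phi$. For every stopping time
$\sigma$ it yields
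\[
E_\sigma\,\Xi_{\sigma,T}(S^n)\le
C\,E_\sigma\Big[1+|\xi|^p+I\sup_{t\in[\sigma,T]}(|Y^n_t|+1)^{p-1}\Big].
\]
Since $S^n\in\hS^p$, Young's inequality lets us absorb the supremum into the
left side. Therefore
\begin{equation}\label{M}
E_\sigma\,\Xi_{\sigma,T}(S^n)\le M_\sigma,\qquad
M_t:=C\,E_t\big[1+|\xi|^p+I^p\big],
\end{equation}
where the martingale $M$ is taken c\`adl\`ag and does not depend on $n$.

The choice $\sigma=0$ shows that $(S^n)$ is bounded in $\hS^p$. The choice
$\sigma=t$ and right continuity show that, almost surely, $|Y^n_t|^p\le M_t$
for all $n$ and $t$. Define
\[
\tau_k:=\inf\{t:M_t>k^p\}\wedge T .
\]
Then (i) holds, and $P(\tau_k<T)\to0$ because $M$ has bounded paths. The choice
$\sigma=\tau_k$ in \eqref{M} gives
$\delta_k\le E[\one_{\{\tau_k<T\}}M_T]\to0$, which is (ii).

\step{2}{We check uniform integrability.}

By (i), (H2), (H5) and \eqref{Lipz}, we have a.e.\ on $\{t<\tau_k\}$
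\[
H^n_t\le\big(|f(t,0)|+\phi^{k+1}_t+\Lambda_t\big)
+\Lambda_t|Z^n_t|+c_2(t)\|U^n_t\| .
\]
The term in parentheses is integrable and does not depend on $n$. For any
measurable $G\subset[0,T]\times\Omega$, H\"older's inequality and the
boundedness of $(S^n)$ in $\hS^p$ give
\begin{align*}
E\int_0^T\one_G\big(\Lambda|Z^n|+c_2\|U^n\|\big)dt
&\le C\Big(E\Big[\Big(\int_0^T\one_G\Lambda^2dt\Big)^{q/2}
+\int_0^T\one_G\,c_2^q\,dt\Big]\Big)^{1/q}\\
&\le C\Big(E\int_0^T\one_G\,(\Lambda^2+c_2^q)\,dt\Big)^{1/q}.
\end{align*}
The second step uses \eqref{K} and $q>2$. The last expression is finite, does
not depend on $n$, and tends to $0$ with the measure of $G$. This proves
(iii). \qed

\pf{Proposition \ref{Cauchy}} Fix $k$. For $m>n$ write
$S=(Y,Z,U):=S^m-S^n$.

\step{1}{Before $\tau_k$, we can use the monotonicity of $f$ up to a small
error.}

Let $|w|\le1$. The points at which $f$ is evaluated in $g^m_t(w)$ and
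$g^n_t(w)$ differ by $S_t+(\e_m-\e_n)w$, and $|\e_m-\e_n|\le\e_n$. For
$t<\tau_k$ we have $|J(Y_t)|\le(2k)^{p-1}$ by Proposition \ref{apriori}(i). We
first remove the truncations, then shift the argument of $J$ by means of
\eqref{en}, and finally apply \eqref{mono}. This gives, a.e.\ on
$\{t<\tau_k\}$,
\begin{align*}
\big\langle J(Y_t),\,\pi_m(g^m_t(w))-\pi_n(g^n_t(w))\big\rangle
&\le r^{m,n}_t+\big\langle J\big(Y_t+(\e_m-\e_n)w'\big),\,g^m_t(w)-g^n_t(w)\big\rangle\\
&\le r^{m,n}_t+\lambda(t)\,\theta\big((|Y_t|+\e_n)^p\big)+Q^{\e_n}_t(S_t),
\end{align*}
where
\[
r^{m,n}:=\sum_{j\in\{m,n\}}\Big[(2k)^{p-1}(H^j-n)^++\frac{H^j}{n}\Big].
\]
Integration against $\rho$ gives the same bound for
$\langle J(Y_t),F^m_t-F^n_t\rangle$. By Proposition \ref{apriori}(iii) and
$E|\xi|^p<\infty$,
\[
\eta_{n,k}:=\sup_{m>n}E\Big[\e_n^p+|\pi_m(\xi)-\pi_n(\xi)|^p
+\int_0^{\tau_k}r^{m,n}_s\,ds\Big]\longrightarrow0\quad\text{as }n\to\infty .
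\]

\step{2}{We let $n\to\infty$ and then $k\to\infty$.}

By \eqref{Xi} and the definition of $\delta_k$, we have
$E[\one_{\{\tau_k<T\}}\Xi_{\tau_k,T}(S)]\le4\delta_k$. In particular,
\[
E|Y_{\tau_k}|^p\le E|\pi_m(\xi)-\pi_n(\xi)|^p+4\delta_k .
\]
Apply Lemma \ref{lem} on $[t\wedge\tau_k,\tau_k]$ with $\e=\e_n$ and
$h=r^{m,n}+\lambda\,\theta((|Y|+\e_n)^p)$. Together with \eqref{Xi} and
Jensen's inequality, it gives
\[
E\,\Xi_{t,T}(S)\le C(\delta_k+\eta_{n,k})
+C\int_t^T\lambda(s)\,\theta\big(E[(|Y_s|+\e_n)^p]\big)\,ds,\qquad t\in[0,T].
\]
The functions $\chi_n(t):=\sup_{m>n}E\,\Xi_{t,T}(S^m-S^n)$ are nonincreasing in
$t$ and uniformly bounded. By Minkowski's inequality,
\[
\chi_n(t)\le C(\delta_k+\eta_{n,k})
+C\int_t^T\lambda(s)\,\theta\big((\chi_n(s)^{1/p}+\e_n)^p\big)\,ds .
\]
Let $\chi:=\limsup_n\chi_n$, which does not depend on $k$. Since $\theta$ is
continuous and nondecreasing, the reverse Fatou lemma gives
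\[
\chi(t)\le C\delta_k+C\int_t^T\lambda(s)\,\theta(\chi(s))\,ds .
\]
Now let $k\to\infty$. Proposition \ref{apriori}(ii) and Lemma \ref{Bihari} show
that $\chi(0)=0$, as required. \qed

\pf{Theorem \ref{thm}}

\smallskip\noindent{\bf (Uniqueness)} Let $S$ be the difference of two
solutions in $\hS^p$. By \eqref{mono}, Lemma \ref{lem} applies on $[t,T]$ with
$\e=0$ and $h=\lambda\,\theta(|Y|^p)$. By Jensen's inequality, the bounded
function $\chi(t):=E\,\Xi_{t,T}(S)$ satisfies
$\chi(t)\le C\int_t^T\lambda(s)\theta(\chi(s))\,ds$. Lemma \ref{Bihari} gives
$S=0$.

\smallskip\noindent{\bf (Existence)} By Proposition \ref{Cauchy}, $S^n$
converges in $\hS^p$ to some $S$. We pass to a subsequence along which
$S^n_t\to S_t$ a.e.\ in $\R^l\times\R^{l\times d}\times L^p_\nu$. By (H1) and
(H5), $f(t,\cdot)$ is a.e.\ jointly continuous. Hence, a.e.,
$g^n_t(w)\to f(t,S_t)$ uniformly in $|w|\le1$, and so $F^n_t\to f(t,S_t)$.

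Since $|F^n|\le H^n$, Proposition \ref{apriori}(iii) and Vitali's theorem give
\[
E\int_0^{\tau_k}|F^n_t-f(t,S_t)|\,dt\to0\quad\text{for every }k .
\]
As $P(\tau_k<T)\to0$, it follows that $\int_0^T|f(t,S_t)|\,dt<\infty$ a.s.\ and
that $\int_0^T|F^n_t-f(t,S_t)|\,dt\to0$ in probability. By the BDG inequality
and \eqref{Poisson}, the stochastic integrals of $Z^n$ and $U^n$ converge to
those of $Z$ and $U$, uniformly on $[0,T]$ in probability. Thus every term of
BSDEJ$(\pi_n(\xi),f_n)$ converges in this sense to the corresponding term of
\eqref{BSDEJ}, and $S$ solves BSDEJ$(\xi,f)$. \qed

\appendix
\section{Appendix}

The first lemma is a special case of the classical Lipschitz theory
\cite{TL,BBP}. We recall the usual argument because our Lipschitz constant
depends on time. It uses the martingale representation theorem (see
\cite{TL}): every square-integrable $\R^l$-valued martingale of $(\cF_t)$ has
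the form
\[
M_t=M_0+\int_0^tZ_s\,dB_s+\int_{(0,t]}\int_\cX U_s(x)\,\tN(ds,dx)
\]
for a unique predictable pair $(Z,U)$ with
$E\int_0^T(|Z_s|^2+\int_\cX|U_s|^2d\nu)\,ds<\infty$. Below we write
$|\zeta|_2^2:=|y|^2+|z|^2+\int_\cX|u|^2d\nu$.

\begin{lem}\label{L2}
Let $\xi$ be bounded and $\cF_T$-measurable, and let $g$ be a bounded
generator. Suppose that for some deterministic $\ell\in L^2[0,T]$, a.e.,
$|g(t,\zeta_1)-g(t,\zeta_2)|\le\ell(t)|\zeta_1-\zeta_2|_2$ for all
$\zeta_1,\zeta_2\in\R^l\times\R^{l\times d}\times L^2_\nu$. Then
BSDEJ$(\xi,g)$ has a solution in $\hS^2$.
\end{lem}

\noindent{\bf Proof:} Put $a(t):=\exp\int_0^t(1+2\ell(s)^2)\,ds$. Consider the
Hilbert space of triples, with $Y$ progressively measurable and $Z,U$
predictable, whose squared norm $E\int_0^Ta(t)|S_t|_2^2\,dt$ is finite. For $S$
in this space, represent the martingale $E_t[\xi+\int_0^Tg(s,S_s)\,ds]$. This
produces a triple $\Psi(S)\in\hS^2$ with driver $g(t,S_t)$ and terminal value
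$\xi$. For $\bar S:=\Psi(S)-\Psi(S')$, It\^o's formula for $a|\bar Y|^2$ gives
\begin{align*}
E\int_0^Ta\,\big(|\bar S|_2^2+2\ell^2|\bar Y|^2\big)\,dt
&\le2E\int_0^Ta\,\ell\,|\bar Y|\,|S-S'|_2\,dt\\
&\le E\int_0^Ta\,\big(2\ell^2|\bar Y|^2+\tfrac12|S-S'|_2^2\big)\,dt .
\end{align*}
So $\Psi$ is a contraction, and its fixed point is a solution. \qed

\begin{lem}[Bihari \cite{Bih}]\label{Bihari}
Let $\lambda$ and $\theta$ be as in {\rm(H6)}. If a bounded measurable function
$\chi\ge0$ satisfies
$\chi(t)\le G(t):=C\int_t^T\lambda(s)\theta(\chi(s))\,ds$ on $[0,T]$, then
$\chi\equiv0$.
\end{lem}

\noindent{\bf Proof:} This is clear if $\theta\equiv0$. Otherwise $\theta>0$ on
$(0,\infty)$ by concavity. For $\delta>0$ we have
$-G'\le C\lambda\,\theta(G+\delta)$ almost everywhere on $[0,T]$, so
\[
\int_\delta^{G(0)+\delta}\frac{dr}{\theta(r)}\le C\int_0^T\lambda(s)\,ds .
\]
Letting $\delta\downarrow0$ forces $G(0)=0$. \qed

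\end{document}
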